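\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\eH}{\mathcal H}
\newcommand{\eK}{\mathcal K}
\newcommand{\eR}{\mathcal R}
\newcommand{\eW}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\pf}{\mathbf{Pf}}
\DeclareMathOperator{\var}{\mathbf{var}}
\DeclareMathOperator{\cov}{\mathbf{cov}}
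\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Gauss-Bonnet-Chern for a single random section]{The Gauss-Bonnet-Chern theorem for a single random section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the degeneracy cycle of random sections representing an Euler, Chern or Pontryagin class of degree $c$ on an $m$-dimensional manifold converges almost surely, in the white noise limit, to the Chern-Weil form of that class if and only if $2c\leq m+1$. In every degree the fluctuations satisfy a central limit theorem with an explicit positive variance. We also construct, for every metric connection and in every degree, Gaussian ensembles that induce this connection and whose cycles converge almost surely to its Chern-Weil form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Characteristic classes as forms and as cycles}
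Let $M$ be a closed oriented Riemannian manifold of dimension $m$, and let $E\to M$ be a real vector bundle of rank $r$ with a metric and a compatible connection $\nabla$. If $E$ is oriented and $r$ is even, the Euler class of $E$ has two familiar representatives: the normalized Pfaffian of the curvature, and the zero locus of a generic section. According to the Gauss-Bonnet-Chern theorem \cite{Ch,MQ}, they differ by an exact current.

The other characteristic classes also have representatives of both kinds, and we treat them all together. Let $G$ be one of the groups $GL^+_r(\bR)$ with $r$ even, $GL_r(\bR)$, or $GL_{r/2}(\bC)$, and suppose that $E$ has structure group $G$. In the complex case the metric is Hermitian and $\nabla$ is complex linear. The group $G$ acts diagonally on $V=(\bR^r)^N$. We set $n=rN$.

\begin{definition}
A \emph{characteristic cone} is a nonempty, cooriented, semialgebraic smooth submanifold $\Sigma\subset V$ of even codimension $c$, $2\leq c\leq m$, such that $G$ preserves $\Sigma$ and its coorientation, and the current of integration $[\Sigma]$ has no boundary. The set $\Sigma$ need not be closed.
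\end{definition}

Such a cone determines a submanifold $\Sigma_x$ in each fiber $E_x^N$. If an $N$-tuple $\bu$ of sections of $E$ is transversal to $\bigcup_x\Sigma_x$, then
\[
Z_\bu:=\{x\in M;\ \bu(x)\in\Sigma_x\}
\]
is an oriented submanifold of codimension $c$. For generic $\bu$ it defines a cycle $[Z_\bu]$ dual to a characteristic class of $E$. We denote by $\bc_\Sigma(\nabla)\in\Omega^c(M)$ the Chern-Weil form of this class; the explicit formula (\ref{cw}) may be taken as its definition. The main examples are the following.
\begin{itemize}
\item For $G=GL_r^+(\bR)$, $N=1$ and $\Sigma=\{0\}$ we get the zero locus and the Euler form.
\item For $G=GL_q(\bC)$ and $N=q-j+1$, the $N$-tuples of complex rank $N-1$ give the Chern form $c_j$.
\item The previous example applied to $E\otimes\bC\cong E\oplus E$ gives the Pontryagin forms, up to the usual signs.
\item Cartesian products of cones give products of these forms.
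\end{itemize}

We regard currents as forms with distributional coefficients, with the pairing $\lan\eta,\omega\ran=\int_M\eta\wedge\omega$. We fix a number $s>m/2$, and we write $\eH^{-s}$, $\eH^{-s-1}$ for the $L^2$-Sobolev spaces of currents of the indicated orders.

\subsection{Overview of the paper}
By an \emph{ensemble} we mean a random section $u=\sum_jX_je_j$, where the $X_j$ are finitely many independent standard normal variables and the smooth sections $e_j$ span every fiber of $E$. In the complex case we require that $iu$ have the same law as $u$. The boldface letter $\bu$ denotes an $N$-tuple of independent copies of $u$.

Nicolaescu and Savale \cite{NS} showed that an ensemble induces a metric and a connection on $E$, and that the \emph{mean} of its zero current is the Euler form of that connection. They also introduced a canonical family of ensembles. Let $(\Psi_j)$ be a real orthonormal basis of eigensections of $\Delta=\nabla^*\nabla$, with eigenvalues $\lambda_j$. Fix a \emph{weight}, that is, a bounded, compactly supported, Riemann integrable function $w:[0,\infty)\to[0,\infty)$ with positive integral. Set
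\begin{equation}\label{ue}
u_\ve:=\kappa^{-1/2}\ve^{m/2}\sum_jw\bigl(\ve\sqrt{\lambda_j}\bigr)^{1/2}X_j\Psi_j,\qquad \kappa:=(2\pi)^{-m}\int_{\bR^m}w(|\xi|)\,d\xi,
\end{equation}
and $Z_\ve:=Z_{\bu_\ve}$. The factor in front of the sum has no effect on $Z_\ve$. We call the weight \emph{smooth} if its even extension is $C^\infty$ and $w(0)>0$. For smooth weights it is proved in \cite{NS} that the mean zero current tends to the Euler form of $\nabla$ in the \emph{white noise limit} $\ve\to0$.

This leaves open whether a \emph{single} sample sees the curvature. The cycle $Z_\ve$ has expected volume of order $\ve^{-c}$ while its homology class stays fixed, so it can approach a smooth form only through an almost complete cancellation of orientations. Our first main result says exactly when this cancellation takes place.

\begin{theorem}\label{th: A}
Let $\Sigma$ be a characteristic cone of codimension $c$ and let $w$ be a smooth weight.
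\begin{enumerate}
\item If $2c\leq m+1$, then $[Z_\ve]\to\bc_\Sigma(\nabla)$ in $\eH^{-s-1}$ in mean square. Along the sequence $\ve=1,\frac12,\frac13,\dotsc$ the convergence is almost sure, however the samples are coupled.
\item If $2c=m+2$, then $[Z_\ve]$ converges in law in $\eH^{-s-1}$ to $\bc_\Sigma(\nabla)+\sigma\,d\eW$, where $\eW$ is the white noise on $(c-1)$-forms and $\sigma>0$ is given by (\ref{sigma}).
\item If $2c\geq m+3$, then $|\lan\eta,[Z_\ve]\ran|\to\infty$ in probability for every $\eta\in\Omega^{m-c}(M)$ that is not closed.
\end{enumerate}
\end{theorem}

Here $\eW$ is the centered Gaussian current with $\var\lan\alpha,\eW\ran=\|\alpha\|^2_{L^2}$. The threshold depends only on the degree of the class, and not on the bundle, the cone or the weight.

For example, on a manifold of dimension at least $3$, one sequence of random zero loci determines the curvature of a complex line bundle. On a surface, the signed zeros converge in law to the curvature plus the Laplacian of a Gaussian free field. For the first Pontryagin form, almost sure convergence begins in dimension $7$. In the critical case the form $d\eta$ has degree $m/2$, so the law of the limiting noise depends only on the conformal class of $M$.

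Theorem \ref{th: A} rests on a description of the fluctuations that is valid in all degrees and for all weights, including the sharp spectral cutoff $w=\mathbf 1_{[0,1]}$. To state it, define the function $K$ by
\[
K(|z|):=\frac1{(2\pi)^m\kappa}\int_{\bR^m}w(|\xi|)e^{i(z,\xi)}d\xi .
\]
For $a\in\Sigma$ let $\nu(a)\in\Lambda^cV^*$ be the positive unit conormal form, and let $da$ be the Euclidean volume measure on $\Sigma$. For $|\rho|<1$ let $\gamma_\rho(a,b)$ be the joint density of two standard Gaussian vectors in $V$ with cross-covariance $\rho\mathbf 1$, and set
\[
\eR_\Sigma(\rho):=\int_\Sigma\int_\Sigma\bigl(\nu(a),\nu(b)\bigr)\gamma_\rho(a,b)\,da\,db .
\]

\begin{theorem}\label{th: B}
For every characteristic cone and every weight,
\[
\ve^{c-1-m/2}\bigl([Z_\ve]-\bE[Z_\ve]\bigr)\longrightarrow\sigma\,d\eW
\]
in law in $\eH^{-s-1}$. For every $\eta\in\Omega^{m-c}(M)$,
\[
\var\lan\eta,[Z_\ve]\ran=\ve^{m+2-2c}\bigl(\sigma^2\|d\eta\|_{L^2}^2+o(1)\bigr).
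\]
If $\omega_m$ is the volume of the unit ball in $\bR^m$, then
\begin{equation}\label{sigma}
\sigma^2=(c-1)!\,\omega_m\int_0^\infty\eR_\Sigma\bigl(K(t)\bigr)K'(t)^c\,t^{m-c+1}dt\in(0,\infty).
\end{equation}
\end{theorem}

For the Euler class this reads
\[
\sigma^2=\frac{(r-1)!\,\omega_m}{(2\pi)^r}\int_0^\infty\Bigl(\frac{K'(t)^2}{1-K(t)^2}\Bigr)^{r/2}t^{m-r+1}dt .
\]

Since $\sigma$ never vanishes, no choice of weight restores convergence above the threshold. Our last result shows that other ensembles do, and that they can be chosen to induce the given connection exactly. It strengthens the first main theorem of \cite{NS}, which is an identity for means, to a statement about individual samples.

\begin{theorem}\label{th: C}
For every characteristic cone, of any codimension $c\leq m$, there is a sequence of ensembles $u_1,u_2,\dotsc$, each inducing the given metric and the given connection $\nabla$, such that $[Z_{\bu_j}]\to\bc_\Sigma(\nabla)$ in $\eH^{-s-1}$ almost surely, however the samples are coupled.
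\end{theorem}

The mechanism behind the first two theorems is as follows. We rotate $\bu$ into an independent copy $\bu'$, and we average over $\bu'$ the chain swept out by the cycle. The result is a primitive $\psi$ of $[Z_\bu]-\bE[Z_\bu]$ which has mean zero and whose value at $x$ is an even function of the $1$-jet of $\bu$ at $x$. In the white noise limit $\psi$ has size $\ve^{1-c}$ and decorrelates over distances of order $\ve$. Averaging it over $\ve^{-m}$ cells leaves a quantity of order $\ve^{1-c+m/2}$.

These results have two limitations. Theorem \ref{th: A} concerns the convergence of currents, and it does not assert that the curvature is invisible to nonlinear statistics of $Z_\ve$ when $2c\geq m+2$. Also, the ensembles in Theorem \ref{th: C} are not canonical.

\subsection{Related work}
The formula for the mean Euler current is due to Nicolaescu and Savale \cite{NS}, and Nicolaescu \cite{N} extended it to infinite dimensional ensembles. The induced connection is the one studied by Elworthy, Le Jan and Li \cite{ELL}.

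For holomorphic sections of high powers of a positive line bundle, almost sure equidistribution of the zeros goes back to Shiffman and Zelditch \cite{SZ1}. Variance asymptotics and central limit theorems were obtained by Sodin and Tsirelson \cite{ST} and by Shiffman and Zelditch \cite{SZ2}, and Guo \cite{Guo} recently proved the central limit theorem in higher codimension. Bayraktar, Coman, Liu and Marinescu \cite{BCLM} treat random degeneracy sets and Chern forms. In that theory the homology class grows with the volume of the cycle, there is no cancellation, and no restriction on the codimension appears.

In the real setting, the limit theorems known in arbitrary codimension concern unsigned quantities such as the volume; see Ancona, Gass, Letendre and Stecconi \cite{AGLS} and the references there. The signed zeros of stationary fields on $\bR^m$ have long been studied by physicists. Halperin \cite{Ha} and Liu and Mazenko \cite{LM} computed their two-point function and observed that the charges screen each other; see also \cite{BD,De,Fo,Wi}. For $\Sigma=\{0\}$, formula (\ref{sigma}) is what those computations lead one to expect. Rigorous variance estimates for planar charges are due to Haimi, Koliander and Romero \cite{HKR} and to Feldheim and these authors \cite{FHKR}. The latter paper also uses a primitive, in the form of the Poincar\'e index formula. We know of no earlier central limit theorem or almost sure convergence theorem for the characteristic cycles of a fixed smooth bundle.

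Our primitive is a relative of the transgression forms of Chern \cite{Ch}, Mathai and Quillen \cite{MQ}, and Harvey and Lawson \cite{HL}. Rotating a Gaussian vector into an independent copy is a device of Maurey and Pisier \cite{Pi}. Asymptotic normality will come from Chatterjee's second order Poincar\'e inequality \cite{Cha}.

\subsection{Organization of the paper}
Section \ref{s: 2} deals with arbitrary ensembles. There we compute the mean, construct the primitive $\psi$, and prove Theorem \ref{th: C}. Section \ref{s: 3} deals with the white noise limit and contains the proofs of Theorems \ref{th: B} and \ref{th: A}. The spectral estimates used in that section are collected in Lemma \ref{lemma: key}, which is proved last.

\section{A finite dimensional transgression formula}\label{s: 2}

\subsection{The setup}
Fix a characteristic cone $\Sigma$. As a form with distributional coefficients, $[\Sigma]=\nu(z)\,dz$. Since $\Sigma$ is semialgebraic, the Cauchy-Crofton formula gives a constant $C$ such that
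\begin{equation}\label{ahl}
\operatorname{vol}_{n-c}(\Sigma\cap B)\leq CR^{n-c}\quad\text{for every ball $B\subset V$ of radius $R$};
\end{equation}
see \cite[Ch.~5]{YC}. The group $G$ contains $-\mathbf 1$ and $c$ is even, so
\begin{equation}\label{even}
-\Sigma=\Sigma,\qquad\nu(-z)=\nu(z).
\end{equation}

An ensemble $u$ induces the metric on $E$ for which each $u(x)$ is a standard Gaussian vector. By Gaussian regression there is a unique connection $D$ such that $Du(x)$ is independent of $u(x)$ for every $x$. Differentiating $\bE[u\otimes u]$ shows that $D$ is compatible with the induced metric. In the complex case this metric is Hermitian and, by uniqueness, $D$ is complex linear.

If $E$ is a subbundle of a trivial Euclidean bundle, with orthogonal projection $P$, and $u=PX$ for a standard Gaussian vector $X$, then $D=Pd$ because $P(dP)P=0$. So this is the pair used in \cite{NS}. By the theorem of Narasimhan and Ramanan \cite{NR}, every metric with a compatible connection arises in this way from some real, respectively complex, embedding of $E$.

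\subsection{The Kac-Rice and Stokes formulas}
Let $Y$ be a compact oriented manifold, possibly with boundary, with a smooth map to $M$. Let $U=e_0+\sum_jX_je_j$ be a random section of the pullback of $E^N$, where $X=(X_j)$ is a standard Gaussian vector and the smooth sections $e_j$, $j\geq1$, span every fiber. Denote by $\gamma_y$ the density of $U(y)$.

\begin{lemma}\label{lemma: KR}
Almost surely $U$ and $U|_{\pa Y}$ are transversal to $\Sigma$, and the volume of $Z_U\subset Y$ has finite mean. For every bounded Borel function $\varphi$ and every bounded form $\alpha$ of degree $\dim Y-c$,
\begin{equation}\label{KR}
\bE\Bigl[\varphi(X)\int_{Z_U}\alpha\Bigr]=\int_Y\alpha\wedge\int_{\Sigma_y}\bE\bigl[\varphi(X)\,(\nabla U)^*\nu(z)\,\big|\,U(y)=z\bigr]\gamma_y(z)\,dz .
\end{equation}
Any $G$-connection may be used on the right. Moreover, almost surely, for every smooth form $\beta$ of degree $\dim Y-c-1$,
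\begin{equation}\label{stokes}
\int_{Z_U}d\beta=\int_{Z_{U|_{\pa Y}}}\beta .
\end{equation}
\end{lemma}

\begin{proof}
The statements are local, so we work in a $G$-trivialization. There $\nabla U=dU+AU$. The vector $Az$ is tangent to $\Sigma$ at $z$, so it is annihilated by $\nu(z)$. We may therefore replace $\nabla U$ by $dU$.

The map $(X,y)\mapsto U(y)$ is a submersion, already for fixed $y$. Sard's theorem gives the transversality. Apply the coarea formula to the two projections of the incidence manifold $\{(X,y);\ U(y)\in\Sigma\}$, as in \cite[\S2]{NS}. This gives (\ref{KR}), together with the usual Kac-Rice formula for the volume, in which the integrand is $|(dU)^*\nu(z)|$. The integrals converge by (\ref{ahl}).

Now let $\varphi$ be smooth with compact support. For a smooth $c$-form $\omega$ on $V$, the number $\bE[\varphi(X)\int_Y\alpha\wedge U^*\omega]$ is the pairing of $\omega$ with a smooth compactly supported test form that does not depend on $\omega$. By (\ref{KR}), pairing the same test form with $[\Sigma]$ gives $\bE[\varphi(X)\int_{Z_U}\alpha]$. The same holds on $\pa Y$. The mollifications $\omega$ of $[\Sigma]$ are closed, so
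\[
\int_Yd\beta\wedge U^*\omega=\int_{\pa Y}\beta\wedge U^*\omega .
\]
Multiply by $\varphi(X)$, take expectations, and let $\omega\to[\Sigma]$. Since $\varphi$ is arbitrary, (\ref{stokes}) holds almost surely for each $\beta$. By separability it holds almost surely for all $\beta$.
\end{proof}

\subsection{The mean and the primitive}
Let $\gamma$ be the standard Gaussian density on $V$, and write
\[
\int_\Sigma\nu(z)\gamma(z)\,dz=\sum_{|I|=c}\bar\nu_I\,dz^I .
\]
Given a metric and a compatible $G$-connection $D$ on $E$, let $(F_{ij})$ be the $n\times n$ curvature matrix of $E^N$ in an orthonormal $G$-frame. We set
\begin{equation}\label{cw}
\bc_\Sigma(D):=\sum_{|I|=c}\bar\nu_I\,\pf\,(F_{ij})_{i,j\in I}.
\end{equation}
The form $\bar\nu$ is invariant under the maximal compact subgroup of $G$, so (\ref{cw}) is an invariant polynomial in the curvature.

Let $u$ be an ensemble and let $\bu'$ be an independent copy of $\bu$. For $0\leq t\leq\pi/2$ set
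\[
\bu_t:=\bu\cos t+\bu'\sin t,\qquad\dot\bu_t:=\bu'\cos t-\bu\sin t .
\]
For each $t$ these are two independent copies of $\bu$. For $t>0$ let $\gamma_{t,x}$ be the conditional density of $\bu_t(x)$ given $\bu$. Define the random $(c-1)$-form
\begin{equation}\label{psi}
\psi(x):=-\int_0^{\pi/2}\!\int_{\Sigma_x}\bE\bigl[(\nabla\bu_t)^*\iota_{\dot\bu_t}\nu(z)\,\big|\,\bu,\ \bu_t(x)=z\bigr]\gamma_{t,x}(z)\,dz\,dt ,
\end{equation}
where $\iota$ denotes contraction.

\begin{proposition}\label{prop: psi}
Let $D$ be the connection induced by $u$. Then $\bE[Z_\bu]=\bc_\Sigma(D)$. The form $\psi$ is almost surely integrable, it has mean zero at every point, and almost surely
\begin{equation}\label{trans}
[Z_\bu]-\bc_\Sigma(D)=d\psi .
\end{equation}
\end{proposition}

\begin{proof}
Apply (\ref{KR}) on $M$ with the induced metric and connection. Since $D\bu(x)$ is independent of $\bu(x)$,
\[
\bE[Z_\bu]=\sum_I\bar\nu_I\,\bE\bigl[D\bu^{i_1}\wedge\cdots\wedge D\bu^{i_c}\bigr].
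\]
The exterior covariant derivative of the identity $\bE[\bu^iD\bu^j]=0$ gives
\[
\bE[D\bu^i\wedge D\bu^j]=-\bE[\bu^i(F\bu)^j]=F_{ij}.
\]
Wick's formula now yields $\bE[Z_\bu]=\bc_\Sigma(D)$.

Taking the expectation over $\bu$ in (\ref{psi}) removes the conditioning on $\bu$ and replaces $\gamma_{t,x}$ by the density of $\bu_t(x)$. Done with absolute values, this shows that $\bE|\psi(x)|$ is bounded. Done without them, it shows that $\bE\psi(x)=0$, because the integrand is linear in $\dot\bu_t$, which is centered and independent of $\bu_t$.

Consider the section $U(t,x)=\bu_t(x)$ over $[0,\pi/2]\times M$. By (\ref{stokes}), for $\eta\in\Omega^{m-c}(M)$,
\[
\lan\eta,[Z_{\bu'}]\ran-\lan\eta,[Z_\bu]\ran=\int_{Z_U}d\eta .
\]
We take the conditional expectation given $\bu$. On the right we apply (\ref{KR}) over $[\tau,\pi/2]\times M$, with $\bu$ fixed, and let $\tau\to0$ by dominated convergence. The only part of $(\nabla U)^*\nu$ that contributes is $dt\wedge(\nabla\bu_t)^*\iota_{\dot\bu_t}\nu$. Moving $dt$ past $d\eta$ we obtain
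\[
\lan\eta,[Z_\bu]-\bc_\Sigma(D)\ran=(-1)^{m-c+1}\int_Md\eta\wedge\psi=\lan\eta,d\psi\ran .\qedhere
\]
\end{proof}

By (\ref{trans}), the form (\ref{cw}) represents the class dual to $[Z_\bu]$, for every bundle. The Chern-Weil homomorphism of a compact group is injective, so in the examples of the introduction (\ref{cw}) is the classical Euler, Chern or Pontryagin form.

\begin{remark}
The introduction of \cite{NS} leaves undecided whether the classical transgression of the Euler form has mean zero. For Chern's form it does. Up to constants, that form is a sum of terms $|u|^{2j-r}\,u\wedge(Du)^{r-1-2j}\wedge F^j$. Each term is integrable and odd in $u(x)$, and $u(x)$ is independent of $Du(x)$.
\end{remark}

\subsection{Proof of Theorem \ref{th: C}}
Write $\|\cdot\|$ for the norm of $\eH^{-s-1}$ and fix $\delta>0$. It suffices to find an ensemble inducing the given pair whose cycle is at mean distance at most $3\delta$ from $\bc_\Sigma(\nabla)$. The theorem then follows by taking $\delta=2^{-j}$.

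Start with any ensemble $u$ inducing the given pair, and let $u^{(1)},\dotsc,u^{(L)}$ be independent copies of it. The norm of a current is at most a constant times its mass, so $\bE\|[Z_\bu]\|<\infty$. By the law of large numbers in a separable Hilbert space, we can fix $L$ such that
\begin{equation}\label{lln}
\bE\Bigl\|\frac1L\sum_{l=1}^L[Z_{\bu^{(l)}}]-\bc_\Sigma(\nabla)\Bigr\|\leq\delta .
\end{equation}
We will imitate this average by a single cycle.

Choose a smooth curve $a:[0,1]\to S^{L-1}$ such that $a(l/L)$ is the $l$-th coordinate vector. For a smooth function $f:M\to(0,1]$ set
\[
u^f(x):=\sum_la_l\bigl(f(x)\bigr)u^{(l)}(x).
\]
Since $|a|=1$, this ensemble induces the given metric. Since $(a,a')=0$, the derivative $\nabla u^f(x)$ is uncorrelated with $u^f(x)$, so the induced connection is $\nabla$.

Let $U(t,x)=\sum_la_l(t)\bu^{(l)}(x)$ on $[0,1]\times M$. For a Borel function $f:M\to(0,1]$ define the random current $B(f)$ by
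\[
\lan\eta,B(f)\ran:=\int_{Z_U\cap\{t\leq f(x)\}}d\eta .
\]
For smooth $f$, formula (\ref{stokes}) on $\{0\leq t\leq f(x)\}$ gives
\begin{equation}\label{Bf}
[Z_{\bu^f}]=[Z_{U(0,\cdot)}]+B(f).
\end{equation}
Weight the volume measure of $Z_U$ by the Jacobian of the projection $Z_U\to M$, and let $\mu$ be its pushforward to $M$. Then $\bE\mu(M)<\infty$. By the area formula $\mu$ has no atoms, because $\dim Z_U=m-c+1\geq1$. By the Sobolev embedding theorem, the part of $B(f)$ lying over a Borel set $Q\subset M$ has norm at most $C\mu(Q)$.

Partition $M$ into finitely many Borel sets $Q$, and let $f_0$ take on these sets independent values, uniform in $\{1/L,\dotsc,L/L\}$ and independent of $U$. For fixed $U$, the current $B(f_0)$ is a sum of independent vectors, one for each $Q$. Its mean is $\bar B=\frac1L\sum_lB(l/L)$. Hence
\[
\bE\|B(f_0)-\bar B\|\leq C\,\bE\Bigl[\Bigl(\sum_Q\mu(Q)^2\Bigr)^{1/2}\Bigr].
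\]
Since $\mu$ has no atoms, dominated convergence shows that the right side tends to zero with the mesh of the partition. So there is a \emph{deterministic} step function $f_0$ with $\bE\|B(f_0)-\bar B\|\leq\delta$.

Choose compact subsets of the sets $Q$ that carry all but $\delta/2C$ of the measure $\bE\mu$, and a smooth $f:M\to(0,1]$ equal to $f_0$ on them. Then $\bE\|B(f)-\bar B\|\leq2\delta$. By (\ref{Bf}), applied to $f$ and to the constants $l/L$,
\[
B(f)-\bar B=[Z_{\bu^f}]-\frac1L\sum_l[Z_{\bu^{(l)}}].
\]
In view of (\ref{lln}), the ensemble $u^f$ has the required property.\qed

\section{Fluctuations in the white noise limit}\label{s: 3}

\subsection{The rescaled jets}
From now on $\ve$ is sufficiently small, and the constants $C$ do not depend on it. We set
\[
J_\ve(x):=\bigl(\bu_\ve(x),\ve\nabla\bu_\ve(x)\bigr),\qquad\eK_\ve(x,y):=\bE\bigl[J_\ve(x)\otimes J_\ve(y)\bigr].
\]
Orthonormal frames of $T_xM$ and orthonormal $G$-frames of $E_x$ identify $J_\ve(x)$ with a point $J=(v,p)$ of $V\oplus\operatorname{Hom}(\bR^m,V)$.

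The local model is the stationary Gaussian field $\bu_0:\bR^m\to V$ whose components are independent and have covariance $K(|y-z|)$. We set $J_0=(\bu_0,d\bu_0)$, and we denote its covariance kernel by $\eK_0$. The spectral measure has a bounded, compactly supported density. Hence $K''(0)<0$, $|K(t)|<1$ for $t>0$, the matrix $S_0:=\eK_0(0,0)$ is invertible, and $\eK_0(0,\cdot)$ is square integrable and tends to zero at infinity.

\begin{lemma}\label{lemma: key}
(a) In normal coordinates at $x$, and in the trivialization by radial parallel transport, the covariance kernel of $z\mapsto\bu_\ve(\exp_x\ve z)$ converges to that of $\bu_0$ in $C^\infty_{\rm loc}(\bR^m\times\bR^m)$, uniformly in $x\in M$.

\noindent(b) The linear map taking the vector $X$ of Gaussian coefficients to $J_\ve\in L^2(M)$ has norm at most $C\ve^{m/2}$.

\noindent(c) We have
\[
\lim_{R\to\infty}\limsup_{\ve\to0}\,\sup_x\Bigl(\ve^{-m}\int_{\dist(x,y)\geq R\ve}|\eK_\ve(x,y)|^2dy+\sup_{\dist(x,y)\geq R\ve}|\eK_\ve(x,y)|\Bigr)=0 .
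\]
\end{lemma}

The proof is given in Subsection \ref{ss: key}. Part (a) shows in particular that $u_\ve$ is an ensemble, and that $\eK_\ve(x,x)\to S_0$ uniformly.

Let $\psi_\ve$ be the primitive (\ref{psi}) of the ensemble $u_\ve$. Then
\begin{equation}\label{local}
\ve^{c-1}\psi_\ve(x)=\Phi\bigl(\eK_\ve(x,x);J_\ve(x)\bigr),\qquad\Phi:=\int_0^{\pi/2}\Phi_t\,dt,
\end{equation}
where $\Phi_t$ is defined as follows. Let $(v',p')$ be a centered Gaussian jet with covariance $S$, let $\gamma_S$ be the density of $v'$, and put $\zeta=(z-v\cos t)/\sin t$. Then
\[
\Phi_t(S;v,p):=-\frac1{\sin^nt}\int_\Sigma\bE\bigl[(p\cos t+p'\sin t)^*\iota_{\zeta\cos t-v\sin t}\,\nu(z)\,\big|\,v'=\zeta\bigr]\gamma_S(\zeta)\,dz .
\]
We usually omit $S$ from the notation. By (\ref{even}), the substitution $z\mapsto-z$ shows that $\Phi_t$ is an \emph{even} function of $J$.

The conditional expectation above is a polynomial of degree at most $c$ in $(v,p,\zeta)$, whose coefficients are continuous in $S$ and bounded in $z$. So there is $b>0$ such that, for $S$ near $S_0$ and $j=0,1,2$,
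\begin{equation}\label{bound}
|\pa_J^j\Phi_t(J)|\leq Ct^{-j}(1+|J|)^c\,\Gamma_t(v),\qquad\Gamma_t(v):=t^{-n}\int_\Sigma e^{-b|z-v\cos t|^2/t^2}dz .
\end{equation}

If $v$ is a Gaussian vector with arbitrary mean and covariance at least $\ell^2\mathbf 1$, where $0\leq\ell\leq1$, then
\begin{equation}\label{gamma}
\bE\,\Gamma_t(v)\leq C(t+\ell)^{-c}.
\end{equation}
To see this, write $v=v_1+\ell v_2$ with $v_2$ standard and independent of $v_1$. Averaging over $v_2$ gives
\[
\varrho^{-n}\int_\Sigma e^{-b|z-v_1\cos t|^2/\varrho^2}dz,\qquad\varrho^2=t^2+2b\ell^2\cos^2t .
\]
This is at most $C\varrho^{-c}$ by (\ref{ahl}), and $\varrho$ is comparable to $t+\ell$. The case $\ell=0$ says that $\Gamma_t\leq Ct^{-c}$.

\subsection{A covariance estimate}
The function $\Phi$ is singular along $\Sigma$ and need not be square integrable. The next lemma shows that its spatial averages are nevertheless well behaved.

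\begin{lemma}\label{lemma: cov}
Let $h:(0,\pi/2]\to[0,1]$ be measurable, and let $(H_x)_{x\in M}$ be a measurable family of even functions of $J=(v,p)$ such that
\begin{equation}\label{hyp}
|H_x(J)|\leq(1+|J|)^{c+1}\int_0^{\pi/2}h(t)\Gamma_t(v)\,dt .
\end{equation}
There are constants $C,R_0$, independent of $h$ and $H$, such that, with $\ell=\dist(x,y)/\ve$,
\begin{equation}\label{cov}
\bigl|\cov\bigl(H_x(J_\ve(x)),H_y(J_\ve(y))\bigr)\bigr|\leq C\|h\|_{L^1}\cdot
\begin{cases}\ell^{1-c},&0<\ell<R_0,\\|\eK_\ve(x,y)|^2,&\ell\geq R_0.\end{cases}
\end{equation}
The same estimate holds for $J_0$ on $\bR^m$, with $\ell=|x-y|$. Moreover, for $\alpha\in C^\infty(M)$, or any bounded measurable $\alpha$,
\begin{equation}\label{var}
\var\int_M\alpha(x)H_x\bigl(J_\ve(x)\bigr)dx\leq C\|h\|_{L^1}\,\ve^m\|\alpha\|_{L^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma: key}(a),(c) we can choose $R_0$ so that for $\ell\geq R_0$ and $|\theta|\leq1$ the eigenvalues of
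\[
\begin{pmatrix}\eK_\ve(x,x)&\theta\eK_\ve(x,y)\\\theta\eK_\ve(y,x)&\eK_\ve(y,y)\end{pmatrix}
\]
lie in a fixed compact subset of $(0,\infty)$. The centered Gaussian density $q_\theta$ with this covariance then satisfies
\[
|\pa_\theta^2q_\theta(J,J')|\leq C|\eK_\ve(x,y)|^2e^{-b'(|J|^2+|J'|^2)}
\]
for a fixed $b'>0$. Set $f(\theta)=\iint H_x(J)H_y(J')q_\theta\,dJ\,dJ'$. The covariance in (\ref{cov}) is $f(1)-f(0)$. Since $H_y$ is even, so is $f$, and $f'(0)=0$. By (\ref{hyp}) and (\ref{gamma}) we have $\int|H_x|e^{-b'|J|^2}dJ\leq C\|h\|_{L^1}$. Taylor's formula now gives the second case of (\ref{cov}).

Suppose that $0<\ell<R_0$. Let $v_x,v_y$ be the values of $\bu_\ve$ at $x,y$, compared by parallel transport. The Gaussian vectors $\bigl(\bu_0(0),(\bu_0(z)-\bu_0(0))/|z|\bigr)$ are uniformly nondegenerate for $0<|z|\leq R_0$. By Lemma \ref{lemma: key}(a), so are the vectors $(v_x,(v_y-v_x)/\ell)$. Hence the conditional covariance of $v_y$ given $v_x$ is at least $C^{-1}\ell^2\mathbf 1$.

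If $A$ is a centered Gaussian vector with bounded covariance and $g\geq0$, then comparing densities in standard coordinates gives $\bE[(1+|A|)^{2c+2}g(A)]\leq C\,\bE\,g(2A)$. We apply this to $A=(J_\ve(x),J_\ve(y))$. We then use (\ref{gamma}) twice, first conditionally on $v_x$:
\begin{align*}
\bE\bigl|H_x(J_\ve(x))H_y(J_\ve(y))\bigr|&\leq C\iint h(t)\,\bE\bigl[\Gamma_t(2v_x)\Gamma_{t'}(2v_y)\bigr]dt\,dt'\\
&\leq C\|h\|_{L^1}\int_0^{\pi/2}(t'+\ell)^{-c}dt'\leq C\|h\|_{L^1}\ell^{1-c}.
\end{align*}
In the same way $\bE|H_x(J_\ve(x))|\leq C\|h\|_{L^1}$. This proves (\ref{cov}). The proof for $J_0$ is identical.

Since $c-1<m$, Lemma \ref{lemma: key} shows that the integral in $y$ of the right side of (\ref{cov}) is at most $C\|h\|_{L^1}\ve^m$. Schur's test gives (\ref{var}).
\end{proof}

We apply the lemma componentwise to functions with values in $\Lambda^{c-1}\bR^m$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\tau<1$ set
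\[
\Phi^\tau(J):=\chi(\tau|J|)\int_\tau^{\pi/2}\Phi_t(J)\,dt .
\]
This function is even, smooth and compactly supported in $J$, and continuous in $S$. By (\ref{bound}),
\begin{equation}\label{lip}
|\pa_J^j\Phi^\tau|\leq C\tau^{-2c-j},\qquad j=0,1,2 .
\end{equation}
Up to a constant factor, $\Phi$ and $\Phi^\tau$ satisfy (\ref{hyp}) with $h=1$. Since $1-\chi(\tau|J|)\leq\tau|J|$, the difference $\Phi-\Phi^\tau$ satisfies it with $h=1$ on $(0,\tau)$ and $h=\tau$ elsewhere. Thus, for $\alpha\in\Omega^{c-1}(M)$,
\begin{equation}\label{rem}
\var\int_M\bigl(\alpha,(\Phi-\Phi^\tau)(J_\ve)\bigr)dx\leq C\tau\ve^m\|\alpha\|^2_{L^2}.
\end{equation}

Now let $\alpha$ run through an orthonormal basis of eigenforms of the Hodge Laplacian, with eigenvalues $\mu_j$. Since $\sum_j(1+\mu_j)^{-s}<\infty$, the estimate (\ref{var}) gives, for any of these three functions $H$,
\begin{equation}\label{sob}
\bE\bigl\|H(J_\ve)-\bE H(J_\ve)\bigr\|^2_{\eH^{-s}}\leq C\|h\|_{L^1}\,\ve^m .
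\end{equation}
In particular, because $\bE\psi_\ve=0$,
\begin{equation}\label{sob1}
\bE\|\psi_\ve\|^2_{\eH^{-s}}\leq C\ve^{m+2-2c}.
\end{equation}

\subsection{The central limit theorem}
For $H=\Phi(S_0;\cdot)$, $H=\Phi^\tau(S_0;\cdot)$ or their difference, consider the quadratic form
\[
\Lambda^{c-1}\bR^m\ni a\longmapsto\int_{\bR^m}\cov\Bigl(\bigl(a,H(J_0(0))\bigr),\bigl(a,H(J_0(z))\bigr)\Bigr)dz .
\]
The integral converges absolutely by (\ref{cov}). The form is $O(m)$-invariant, so it equals $\sigma(H)^2|a|^2$ for a number $\sigma(H)\geq0$. It is the limiting variance per unit volume of $\int(a,H(J_0))\,dz$ over large balls, so $\sigma(\cdot)$ satisfies the triangle inequality. We \emph{define} $\sigma:=\sigma(\Phi)$. By (\ref{cov}),
\begin{equation}\label{sigtau}
|\sigma-\sigma(\Phi^\tau)|\leq\sigma(\Phi-\Phi^\tau)\leq C\tau^{1/2}.
\end{equation}

\begin{proposition}\label{prop: clt}
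The random form $\ve^{c-1-m/2}\psi_\ve$ converges in law in $\eH^{-s}$ to $\sigma\eW$, and the variances of its pairings with smooth forms converge.
\end{proposition}

\begin{proof}
Fix $\alpha\in\Omega^{c-1}(M)$ and $\tau$, and set
\[
I_\ve^\tau:=\ve^{-m/2}\int_M\bigl(\alpha,\Phi^\tau(J_\ve)\bigr)dx .
\]
Write $\var I^\tau_\ve$ as an integral over $M\times M$. On the region $\dist(x,y)\leq R\ve$ substitute $y=\exp_x\ve z$. By Lemma \ref{lemma: key}(a), the pair $(J_\ve(x),J_\ve(y))$ converges in law to $(J_0(0),J_0(z))$. Since $\Phi^\tau$ is bounded and continuous, we can pass to the limit on this region. By (\ref{cov}) and Lemma \ref{lemma: key}(c), the remaining region contributes arbitrarily little when $R$ is large. Therefore
\[
\var I_\ve^\tau\longrightarrow\sigma(\Phi^\tau)^2\|\alpha\|^2_{L^2}.
\]

We now use the following case of \cite[Thm.~2.2]{Cha}. If $f$ is a $C^2$ function of a standard Gaussian vector $X$, in any dimension, then the total variation distance between $f(X)$ and a normal variable with the same mean and variance is at most
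\[
2\sqrt5\,\frac{\sup|\operatorname{grad}f|\cdot\sup\|\operatorname{Hess}f\|_{\rm op}}{\var f(X)} .
\]
By Lemma \ref{lemma: key}(b) and (\ref{lip}), the gradient of $I^\tau_\ve$ is bounded by a constant $C_{\tau,\alpha}$, and its Hessian has operator norm at most $C_{\tau,\alpha}\ve^{m/2}$. So $I_\ve^\tau-\bE I^\tau_\ve$ converges in law to a centered normal variable with variance $\sigma(\Phi^\tau)^2\|\alpha\|_{L^2}^2$. If this variance is zero, the conclusion is immediate.

The centered variable $\ve^{c-1-m/2}\int_M(\alpha,\psi_\ve)\,dx$ differs from $I_\ve^\tau-\bE I_\ve^\tau$ by $O(\tau^{1/2})$ in $L^2(\bP)$, uniformly in $\ve$, by (\ref{local}) and (\ref{rem}). Let $\tau\to0$ and use (\ref{sigtau}). We conclude that this variable is asymptotically normal and that its variance tends to $\sigma^2\|\alpha\|_{L^2}^2$. By linearity in $\alpha$, all the finite dimensional distributions converge.

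Finally, (\ref{sob1}) also holds with $s$ replaced by any $s'\in(m/2,s)$, and the inclusion $\eH^{-s'}\subset\eH^{-s}$ is compact. This gives tightness.
\end{proof}

Since $[Z_\ve]-\bE[Z_\ve]=d\psi_\ve$, this proves Theorem \ref{th: B}, except for formula (\ref{sigma}).

\subsection{Proof of (\ref{sigma})}
Set $k=c-1$. When $S=S_0$, the components of $p'$ along the coordinate axes of $V$ are centered, independent of each other, and independent of $v'$. So the terms of $\Phi_t$ that involve $p'$ have mean zero, and
\[
\Phi(S_0;v,p)=p^*\Theta(v),\qquad\Theta=\int_0^{\pi/2}\Theta_t\,dt,
\]
where
\[
\Theta_t(v)=-\cos^kt\;\bE\bigl[(\iota_{v'\cos t-v\sin t}[\Sigma])(v\cos t+v'\sin t)\bigr].
\]
Here $v'$ is a standard Gaussian vector, and the expectation of a tempered distribution means its pairing with the Gaussian density.

The coefficients of the $k$-form $\Theta$ are odd functions, bounded by $C(1+|v|)\int\Gamma_t(v)\,dt$. They are locally integrable and tempered. Since $[\Sigma]$ is closed, Cartan's formula shows that the forms $\cos^ct\;\bE\bigl[[\Sigma](v\cos t+v'\sin t)\bigr]$ have $t$-derivative $-d\Theta_t$. These forms vanish at $t=\pi/2$ and tend to $[\Sigma]$ as $t\to0$. Hence
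\[
d\Theta=[\Sigma].
\]
For a pair $(a,b)$ with density $\gamma_\rho$ set $g(\rho):=\bE\bigl(\Theta(a),\Theta(b)\bigr)$. This function is smooth on $(-1,1)$, and $g(0)=0$. Using $\pa_\rho\gamma_\rho=\sum_i\pa_{a_i}\pa_{b_i}\gamma_\rho$ for the first identity, we have
\begin{equation}\label{price}
g'(\rho)=\sum_i\bE\bigl(\pa_i\Theta(a),\pa_i\Theta(b)\bigr),\qquad\eR_\Sigma(\rho)=\bE\bigl(d\Theta(a),d\Theta(b)\bigr).
\end{equation}

Let $T=\bu_0^*\Theta$, and let $C_T(t):=\bE\bigl(T(0),T(te_1)\bigr)$ for $t>0$. Taking the trace of the quadratic form that defines $\sigma$, we get
\begin{equation}\label{trace}
\binom mk\sigma^2=m\,\omega_m\int_0^\infty C_T(t)\,t^{m-1}dt .
\end{equation}

To compute $C_T(t)$, put
\[
a=\bu_0(0),\quad b=\bu_0(te_1),\quad p=\pa_1\bu_0(0),\quad q=\pa_1\bu_0(te_1),\quad y=-K'(t).
\]
The pairs $(\pa_l\bu_0(0),\pa_l\bu_0(te_1))$, $2\leq l\leq m$, are independent of each other and of $(a,b,p,q)$, and each has cross-covariance $(y/t)\mathbf 1$. If we evaluate two $j$-forms $A,B$ on the two halves of $j$ such pairs, the product has mean $j!\,(y/t)^j(A,B)$. We sort the components of $T$ according to whether they contain the index $1$, and we find
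\[
C_T=\binom{m-1}kk!\Bigl(\frac yt\Bigr)^kg+\binom{m-1}{k-1}(k-1)!\Bigl(\frac yt\Bigr)^{k-1}\bE\bigl(\iota_p\Theta(a),\iota_q\Theta(b)\bigr).
\]
Here and below $g$, $g'$ and $\eR_\Sigma$ are evaluated at $K(t)$.

The cross-covariances of $(p,q)$, $(p,b)$ and $(q,a)$ are $y'\mathbf 1$, $y\mathbf 1$ and $-y\mathbf 1$, and those of $(p,a)$ and $(q,b)$ vanish. Two Gaussian integrations by parts give
\[
\bE[p_iq_jf(a,b)]=y'\delta_{ij}\,\bE f-y^2\,\bE[\pa_{a_j}\pa_{b_i}f]
\]
for every tempered distribution $f$. We apply this to $f=(\iota_i\Theta(a),\iota_j\Theta(b))$ and sum over $i,j$. We have $\sum_i(\iota_iA,\iota_iB)=k(A,B)$ for $k$-forms, and
\[
\sum_{i,j}\bigl(\iota_i\pa_j\Theta(a),\iota_j\pa_i\Theta(b)\bigr)=\sum_i\bigl(\pa_i\Theta(a),\pa_i\Theta(b)\bigr)-\bigl(d\Theta(a),d\Theta(b)\bigr).
\]
By (\ref{price}),
\[
\bE\bigl(\iota_p\Theta(a),\iota_q\Theta(b)\bigr)=ky'g-y^2g'+y^2\eR_\Sigma .
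\]
Since $\frac d{dt}g(K(t))=-yg'$, all the terms that involve $g$ combine into a derivative:
\begin{equation}\label{exact}
t^{m-1}C_T(t)=\frac{(m-1)!}{(m-k)!}\Bigl(\frac d{dt}\bigl(t^{m-k}y^kg\bigr)+t^{m-k}y^{c}\,\eR_\Sigma\Bigr).
\end{equation}

This derivative contributes nothing to the integral. As $t\to0$ we have $y=O(t)$, and $g(K(t))=O(t^{1-c})$ by the bound on absolute values in the proof of Lemma \ref{lemma: cov}. So $t^{m-k}y^kg=O(t^{m+1-c})\to0$. For $t\geq1$ we have $|t^{m-k}y^kg|\leq Ct^{m-1}|KK'|$. The right side is integrable, so the left side tends to zero along a sequence $t\to\infty$.

It remains to determine the sign of $\eR_\Sigma$. If $h_\beta$ are the orthonormal Hermite polynomials on $V$, Mehler's formula gives
\[
\eR_\Sigma(\rho)=\sum_\beta\rho^{|\beta|}\Bigl|\int_\Sigma\nu(z)h_\beta(z)\gamma(z)\,dz\Bigr|^2 .
\]
Termwise integration is allowed by (\ref{ahl}), because the functions $h_\beta\gamma^{1/2}$ are uniformly bounded. The terms with $|\beta|$ odd vanish by (\ref{even}). The remaining coefficients do not all vanish, since a nonzero measure with Gaussian tails has a nonzero moment. Thus $\eR_\Sigma\geq0$, with strict inequality for $\rho\neq0$.

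Since $c$ is even, the last term in (\ref{exact}) is nonnegative, and it is positive for small $t$. We integrate (\ref{exact}) and substitute in (\ref{trace}), where the integral converges absolutely. This gives (\ref{sigma}), with $0<\sigma^2<\infty$, and completes the proof of Theorem \ref{th: B}.\qed

\subsection{Proof of Theorem \ref{th: A}}
Let $\nabla^\ve$ be the connection induced by $u_\ve$. For a smooth weight, \cite[Thm.~3.1]{NS} states that the curvature of $\nabla^\ve$ converges uniformly to the curvature of $\nabla$. The induced metrics converge uniformly to the given one by Lemma \ref{lemma: key}(a). So by (\ref{cw}) and Proposition \ref{prop: psi},
\[
\bE[Z_\ve]=\bc_\Sigma(\nabla^\ve)\longrightarrow\bc_\Sigma(\nabla)\quad\text{uniformly on }M.
\]
Part (2) now follows from Theorem \ref{th: B}. So does part (3), because an asymptotically normal variable whose variance tends to infinity lies in any fixed bounded interval with probability tending to zero. The mean square convergence in part (1) follows from (\ref{trans}) and (\ref{sob1}).

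For the almost sure convergence, suppose that $m+2-2c\geq1$. Take $\tau=\ve^{1/(8c+4)}$ and write
\[
\psi_\ve=\psi'_\ve+\psi''_\ve,\qquad\psi'_\ve:=\ve^{1-c}\bigl(\Phi^\tau(J_\ve)-\bE\Phi^\tau(J_\ve)\bigr).
\]
By (\ref{sob}),
\[
\bE\|\psi'_\ve\|^2_{\eH^{-s}}\leq C\ve,\qquad\bE\|\psi''_\ve\|^2_{\eH^{-s}}\leq C\tau\ve .
\]
By Lemma \ref{lemma: key}(b) and (\ref{lip}), the norm $\|\psi'_\ve\|_{\eH^{-s}}$ is a Lipschitz function of $X$, with constant at most $C\tau^{-2c-1}\ve^{1/2}=C\ve^{1/4}$. Apply the Gaussian concentration inequality to $\psi'_\ve$ and Chebyshev's inequality to $\psi''_\ve$. For fixed $\delta>0$ and small $\ve$ we get
\[
\bP\bigl(\|\psi_\ve\|_{\eH^{-s}}>\delta\bigr)\leq\exp\bigl(-C^{-1}\delta^2\ve^{-1/2}\bigr)+C\delta^{-2}\ve^{1+1/(8c+4)}.
\]
This is summable over $\ve=1/j$. The Borel-Cantelli lemma and (\ref{trans}) complete the proof.\qed

\begin{remark}
The smoothness of the weight cannot be dropped from Theorem \ref{th: A}. The sharp cutoff $w=\mathbf 1_{[0,1]}$ was proposed in \cite{NS} as a first candidate for reconstructing $\nabla$, and set aside for technical reasons. In fact it can give the wrong mean.

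On the round sphere $S^2$ take the trivial complex line bundle with the connection $\nabla=d+\frac i4\sin^2\theta\,d\phi$, whose Euler form is not zero. Then $\Delta=\Delta'+\frac12L$, where $L=-i\pa_\phi$ commutes with the real operator $\Delta'=\Delta_{S^2}+\frac1{16}\sin^2\theta$. On the subspace where $L=k$, the eigenvalues of $\Delta'$ lie in the intervals $[l(l+1),l(l+1)+\frac1{16}]$ with $l\geq|k|$.

For an integer $j\geq1$, such an eigenvalue is at most $j^2$ exactly when $l\leq j-1$, and this remains true after adding $k/2$. So for $\ve=1/j$ the operators $\Delta$ and $\Delta'$ define the same ensemble. That ensemble is invariant under complex conjugation, which reverses the sign of every zero. Therefore $\bE[Z_\ve]=0$.
\end{remark}

\subsection{Proof of Lemma \ref{lemma: key}}\label{ss: key}
Part (a) is a form of the local Weyl law, and we derive it by Karamata's method. The asymptotic expansion of the heat kernel \cite[Thm.~2.30]{BGV} shows that for each $t>0$, in the stated coordinates and trivialization,
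\begin{equation}\label{heat}
\ve^me^{-t\ve^2\Delta}(\exp_x\ve y,\exp_x\ve z)\longrightarrow(2\pi)^{-m}\int_{\bR^m}e^{-t|\xi|^2}e^{i(y-z,\xi)}d\xi\cdot\mathbf 1
\end{equation}
in $C^\infty_{\rm loc}$, uniformly in $x$ and in the frames at $x$.

Take sequences $\ve_l\to0$, $y_l\to y$, $z_l\to z$, and arbitrary points $x_l$ with frames. For a section $\Psi$, let $L_l(\Psi)$ be a fixed real linear combination of partial derivatives, at $y_l$ and $z_l$, of the components of $\Psi(\exp_{x_l}\ve_l\,\cdot\,)$. Let $L$ be the same combination at $y$ and $z$, acting on maps $\bR^m\to\bC^r$. Consider the positive measures
\[
\ve_l^m\sum_jL_l(\Psi_j)^2\,\delta_{\ve_l^2\lambda_j}.
\]
By (\ref{heat}), their Laplace transforms converge to that of the pushforward, under $\xi\mapsto|\xi|^2$, of
\[
(2\pi)^{-m}\sum_{a=1}^r\bigl|L\bigl(e^{i(\cdot,\xi)}e_a\bigr)\bigr|^2d\xi .
\]
By the continuity theorem for Laplace transforms \cite[\S XIII.1]{Fe}, the measures converge vaguely on $[0,\infty)$. The limit is absolutely continuous, and $\lambda\mapsto w(\sqrt\lambda)$ is bounded, compactly supported and almost everywhere continuous. So the integrals of this function converge too. Since the sequences were arbitrary, polarization gives (a).

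The jets $(\Psi_j,\ve\nabla\Psi_j)$ are mutually orthogonal in $L^2(M)$, with squared norms $1+\ve^2\lambda_j$. Part (b) follows, because $w(t)(1+t^2)$ is bounded.

For (c), set $\tilde w(t)=w(t)^2(1+t^2)$. The same orthogonality gives, for the Hilbert-Schmidt norm,
\[
\ve^{-m}\int_M|\eK_\ve(x,y)|^2dy=\frac{N\ve^m}{\kappa^2}\sum_j\tilde w\bigl(\ve\sqrt{\lambda_j}\bigr)\bigl(|\Psi_j(x)|^2+\ve^2|\nabla\Psi_j(x)|^2\bigr).
\]
By part (a) for the weight $\tilde w$, this converges uniformly in $x$ to
\[
\frac n{(2\pi)^m\kappa^2}\int_{\bR^m}w(|\xi|)^2(1+|\xi|^2)^2d\xi=\int_{\bR^m}|\eK_0(0,z)|^2dz ,
\]
where the equality is Plancherel's theorem. By part (a) for the weight $w$, the contribution of the ball $\dist(x,y)<R\ve$ converges uniformly to $\int_{|z|<R}|\eK_0(0,z)|^2dz$. Subtracting, we see that the first term in (c) converges uniformly to $\int_{|z|\geq R}|\eK_0(0,z)|^2dz$, which tends to zero as $R\to\infty$.

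Finally, (a) and the Cauchy-Schwarz inequality show that $|\eK_\ve(x,\cdot)|$ is bounded and $C\ve^{-1}$-Lipschitz. If it equals $\delta$ at a point $y$ with $\dist(x,y)\geq R\ve$, then it is at least $\delta/2$ on a ball of radius $\delta\ve/C'\leq\ve$ around $y$. Hence
\[
\delta^{m+2}\leq C\ve^{-m}\int_{\dist(x,y')\geq(R-1)\ve}|\eK_\ve(x,y')|^2dy' .
\]
This controls the second term in (c) and completes the proof.\qed

\end{document}
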